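\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{On the intermediate subfactors of orbifold subfactors:\\ a short proof of Xu's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F. Xu proved that certain orbifold subfactors coming from the loop group of $SU(n)$ have exactly $2n$ proper intermediate subfactors, no two of them comparable. We give a short proof of this theorem for all the ranks and levels in its statement. The index of an intermediate subfactor is determined by a trace formula and an inequality for sums of roots of unity. No modular invariants and no classification results are used.
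\end{abstract}

\section{Introduction}

Let $N\subset M$ be an irreducible inclusion of factors with finite index. The von Neumann algebras between $N$ and $M$ are factors, and they form a finite lattice under inclusion. Y. Watatani \cite{Wat} asked which finite lattices occur. Every interval in the subgroup lattice of a finite group does, by taking crossed products. On the group side the classical test case is the lattice $M_m$ with a top, a bottom and $m$ mutually incomparable elements between them, and there the problem leads to hard questions about finite simple groups (cf. \cite{BL}).

For subfactors, F. Xu \cite{Xu} realized every $M_{2n}$ with finite index and finite depth, starting from an example of Grossman and Jones \cite{GJ}. He defined an orbifold subfactor $a_u(M)\subset M$ from $SU(n)$ at level $k=n'n$, where $n'\geq3$ and $n'$ is even if $n$ is even, and proved that its lattice is $M_{2n}$ (\cite[Th.~2.40]{Xu}; Th.~\ref{main} below). The purpose of this paper is to give a simpler proof of exactly this statement.

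The $2n$ intermediate subfactors are easy to write down, and the difficulty is to exclude others. An intermediate subfactor $P$ gives a factorization $a_u=\bar c_1c_2$, and Xu identifies the whole system of sectors generated by one of the factors. For this he uses the modular invariant of the system and its spectral theory \cite{BEK}, the maximal local subextensions of \cite{BE3}, and classification theorems of T. Gannon. He then proves a centrality theorem by means of Hecke algebras, finds a sector of smallest index by an asymptotic argument, and finishes with a case analysis of products of orbifold sectors. We know of no other proof. Such systems of sectors have since been classified for large levels and for small ranks \cite{EM,EMG}, but those results are much harder than the theorem, and exceptional systems do occur in its range, for instance for $SU(2)_{16}$ and $SU(3)_9$.

Our proof does not identify the system. Let $v$ be the vector representation, $d$ its statistical dimension, and $\al^\pm$ the two inductions to $P$. We work with the single endomorphism $x=\al^-_{\bar v}\al^+_v$. Each of $c_1,c_2$ defines a positive operator of trace one in $\Hom(x,x)$, and the three inner products of these two operators are averages of $|S_{v\la}/dS_{1\la}|^2$ (Prop.~\ref{trace}). A count of multiplicities shows that $x$ has just two summands, of dimensions $1$ and $d^2-1$, so each operator is given by one number. Irreducibility of $a_u$ fixes one of the two numbers, and the mixed inner product then fixes the other. An elementary bound on the $S$-matrix (Lemma~\ref{gap}) turns this into the statement that $c_1$ or $c_2$ has dimension $d$. The same count of multiplicities then identifies $P$.

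Several ingredients are Xu's: the subfactor and its $2n$ intermediate subfactors, the idea of inducing to $P$, and the use of conformal dimensions and of a non-vanishing $S$-matrix entry to control the induced adjoint representation. So are the observation that the adjoint representation cannot occur on both sides of an irreducible product (\cite[Lemma~2.30]{Xu}) and the opening step of Prop.~\ref{root} (cf. \cite[Prop.~4.7]{Xu}). Our operators are relatives of his $\psi$-matrix and of the angles between subfactors studied in \cite{SW,GJ,GI}. Lemmas~\ref{cross} and~\ref{vacuum} are known facts about induction, given with proofs. What is new is the determination of the index by Prop.~\ref{trace} and Lemma~\ref{gap}, and the obstruction in Lemma~\ref{nodiv}. No result of \cite{Xu} is assumed.

Section~\ref{prelim} lists the standard facts that we quote, states the theorem and constructs the $2n$ subfactors. Section~\ref{tr} contains the trace formula and the bound, and Section~\ref{pf} the proof of the theorem. Section~\ref{related}, which is not needed for the proof, applies the trace formula to maximality.

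\section{Preliminaries}\label{prelim}

\subsection{Sectors}

We refer to \cite{LRo} and \cite[\S2.1]{BEK}. A \emph{morphism} is a unital normal $*$-homomorphism $\beta$ between type III factors whose range has finite index $d_\beta^2$. Its sector is $[\beta]$ and its conjugate is $\bar\beta$. It is an isomorphism iff $d_\beta=1$. We write $\ip{\beta,\gamma}=\dim\Hom(\beta,\gamma)$, and $\beta\prec\gamma$ for subsectors. Frobenius reciprocity is used without comment.

Let $R_\beta\in\Hom(1,\bar\beta\beta)$ and $\bar R_\beta\in\Hom(1,\beta\bar\beta)$ be a standard solution of the conjugate equations, with $R_\beta^*R_\beta=\bar R_\beta^*\bar R_\beta=d_\beta$. The standard left inverse of $\beta$ is $\phi_\beta=d_\beta^{-1}R_\beta^*\bar\beta(\cdot)R_\beta$. If $\beta$ is irreducible, it has no other normal left inverse. Put $\Tr=d_\beta\phi_\beta$ on $\Hom(\beta,\beta)$. Then $\Tr(rt)=\Tr(tr)$ for intertwiners $r,t$ in opposite directions, and a projection onto a subsector $\gamma$ has trace $d_\gamma$. The Frobenius maps
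\begin{equation}\label{frob}
\begin{aligned}
\Hom(\gamma\beta,\gamma')&\to\Hom(\gamma,\gamma'\bar\beta),& t&\mapsto t\,\gamma(\bar R_\beta),\\
\Hom(\gamma,\beta\gamma')&\to\Hom(\bar\beta\gamma,\gamma'),& t&\mapsto R_\beta^*\,\bar\beta(t)
\end{aligned}
\end{equation}
preserve the norm $\|t\|_2=\Tr(t^*t)^{1/2}$.

\subsection{Sectors from loop groups of type $A$}\label{loop}

Fix $n,k\geq2$, and put $L=k+n$ and $\theta=\pi/L$. From now on $N$ is a local algebra of the conformal net of $SU(n)$ at level $k$. Let $\Delta$ be the set of endomorphisms of $N$ equivalent to finite direct sums of those given by the irreducible positive energy representations. It is closed under products, conjugates and subsectors. It has a unitary braiding $\e=\e^+$, with opposite $\e^-(\la,\mu)=\e(\mu,\la)^*$. Thus $\e^\pm(\la,\mu)\in\Hom(\la\mu,\mu\la)$ is natural in both variables, and
\[
\e^\pm(\la,\mu\nu)=\mu(\e^\pm(\la,\nu))\e^\pm(\la,\mu),\qquad
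\e^\pm(\la\mu,\nu)=\e^\pm(\la,\nu)\la(\e^\pm(\mu,\nu)).
\]
We quote three further facts.

\medskip\noindent\emph{Fusion rules} (\cite{Wass,GW}). The irreducible sectors of $\Delta$ are labeled by the vectors $\la\in\Z^n$, taken modulo $(1,\dots,1)$, which are \emph{admissible}: $\la_1\geq\dots\geq\la_n\geq\la_1-k$. (The labels in \cite{Xu} are the differences $\la_i-\la_{i+1}$.) With $e_i$ the standard basis, put
\[
v=e_1,\qquad \Lambda=e_1+e_2,\qquad v_0=e_1-e_n,\qquad \om=ke_1 .
\]
Omitting the terms which are not admissible, we have
\begin{equation}\label{pieri}
[v\la]=\sum_i[\la+e_i],\qquad [\bar v\la]=\sum_i[\la-e_i],\qquad
[\bar\Lambda\la]=\sum_{i<j}[\la-e_i-e_j].
\end{equation}
In particular $[v\bar v]=[1]+[v_0]$. The sector $\om$ is an automorphism of order $n$, and $[\om\la]=[(\la_n+k,\la_1,\dots,\la_{n-1})]$. The \emph{color} $\sum_i\la_i \bmod n$ is additive under fusion. We write $d=d_v=\sin n\theta/\sin\theta$.

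\medskip\noindent\emph{Spin and statistics} (\cite{GL,Kac}). For irreducible $\la$ we have $\phi_\la(\e(\la,\la))=e^{2\pi ih_\la}/d_\la$, where the conformal dimension $h_\la$ is positive for $[\la]\neq[1]$, and
\begin{equation}\label{cdim}
h_\la=\frac1{2L}\sum_i\la_i(\la_i+n+1-2i)\qquad\text{if }\sum_i\la_i=0 .
\end{equation}

\noindent\emph{The $S$-matrix} (\cite{Re}, \cite[Ch.~13]{Kac}). For irreducible $\la$, the scalars
\[
\chi_\la(\mu)=d_\mu\phi_\mu(\e(\la,\mu)\e(\mu,\la)),\qquad\mu\in\Delta,
\]
define a $*$-character of the fusion ring. Up to complex conjugation it is $\mu\mapsto S_{\mu\la}/S_{1\la}$. Let $J_\la=\{\la_i+n-i\}_{1\leq i\leq n}$, a set of $n$ points of $\Z_L$ defined up to translation. The Kac--Peterson formula gives
\begin{equation}\label{kp}
|\chi_\la(v)|=z(J_\la),\qquad\text{where}\quad z(J):=\Bigl|\sum_{j\in J}e^{2ij\theta}\Bigr| .
\end{equation}
An \emph{arc} is a set of consecutive points of $\Z_L$. Note that $J_\la$ is an arc iff $\la$ is a power of $\om$, and then $z(J_\la)=d$.

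\subsection{Induced endomorphisms}\label{ind}

Let $\kappa:N\to P$ be a morphism with $\bar\kappa\kappa\in\Delta$. In formulas we identify $y\in N$ with $\kappa(y)$. The inductions of $\la\in\Delta$ along $\kappa$ are
\[
\al^\pm_\la=\bar\kappa^{-1}\circ\mathrm{Ad}\,\e^\pm(\la,\bar\kappa\kappa)\circ\la\circ\bar\kappa\in\End(P)
\]
(cf. \cite{LR,Xb,BE1}, and \cite[\S3]{BEK} for this generality). For either sign,
\[
\al_\la\kappa=\kappa\la,\qquad \al_{\la\mu}=\al_\la\al_\mu,\qquad \Hom(\la,\mu)\subset\Hom(\al_\la,\al_\mu).
\]
So induction preserves sums, dimensions and conjugates, and $R_\la,\bar R_\la$ is a standard solution for $\al_\la$. Naturality of the braiding, applied to $\bar\kappa(r)$, gives
\begin{equation}\label{nat}
\e^\pm(\la,\nu)\,\al^\pm_\la(r)=r\,\e^\pm(\la,\mu),\qquad r\in\Hom(\kappa\mu,\kappa\nu).
\end{equation}
Let $H$ be the set of morphisms $\si:N\to P$ with $\si\prec\kappa\mu$ for some $\mu\in\Delta$. Then $\bar\si\tau\in\Delta$ for $\si,\tau\in H$. The following operators come from \cite[\S3]{BEK}.

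\begin{lemma}\label{cross}
For either sign there are unitaries $\E_\la(\si)=\E^\pm_\la(\si)\in\Hom(\al^\pm_\la\si,\si\la)$, for $\la\in\Delta$ and $\si\in H$, such that:

(1) $\E_\la(\tau)\al_\la(r)=r\E_\la(\si)$ for $r\in\Hom(\si,\tau)$;

(2) $\E_\la(\si\nu)=\si(\e^\pm(\la,\nu))\E_\la(\si)$ for $\nu\in\Delta$;

(3) $\E_{\bar\la}(\si)\al_{\bar\la}(\E_\la(\si))R_\la=\si(R_\la)$.

\noindent Moreover:

(4) Let $a_\la$ be the positive induction along another morphism $\iota:N\to M$ with $\bar\iota\iota\in\Delta$. If $c:M\to P$ satisfies $c\iota\in H$, then $[\al^+_\la c]=[ca_\la]$.
\end{lemma}

\begin{proof}
We drop the sign. Choose an isometry $t\in\Hom(\si,\kappa\mu)$ and put $\E_\la(\si)=t^*\e(\la,\mu)\al_\la(t)$. By (\ref{nat}) for $tt^*$, this is unitary and $t\E_\la(\si)=\e(\la,\mu)\al_\la(t)$.

Ad (1): Apply (\ref{nat}) to $t'rt^*$, where $t'$ is the isometry chosen for $\tau$. The case $r=1$ shows that $\E_\la(\si)$ does not depend on $t$.

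Ad (2): Use the same $t$, now in $\Hom(\si\nu,\kappa\mu\nu)$.

Ad (3): Multiplied on the left by $t$, the left side becomes
\[
\e(\bar\la\la,\mu)\al_{\bar\la\la}(t)R_\la=\e(\bar\la\la,\mu)R_\la t=\mu(R_\la)t=t\si(R_\la).
\]

Ad (4): Put $\si=c\iota$ and $\nu=\bar\iota\iota$. The relation $\E_\la(\si)\al_\la c(y)=ca_\la(y)\E_\la(\si)$ holds for $y\in\iota(N)$. Now $M$ is generated by $\iota(N)$ and $r=\bar R_\iota\in\Hom(\iota,\iota\nu)$. By (\ref{nat}) for $\iota$ we have $ca_\la(r)=\si(\e(\la,\nu))^*c(r)$. So the relation for $y=r$ follows from (1) and (2), applied to $c(r)\in\Hom(\si,\si\nu)$.
\end{proof}

For the next lemma compare \cite[Th.~5.7]{BEK} and \cite[Prop.~3.23]{BE1}.

\begin{lemma}\label{vacuum}
Let $\la\in\Delta$ be irreducible.

(1) If $1\prec\al^+_\la$ or $1\prec\al^-_\la$, then $h_\la\in\Z$.

(2) If $1\prec\al^+_\la$ and $[\al^+_\mu]=[\al^-_\mu]$, then $\e(\mu,\la)\e(\la,\mu)=1$.
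\end{lemma}

\begin{proof}
Let $t\in\Hom(1,\al^\pm_\la)\subset\Hom(\kappa,\kappa\la)$ be an isometry, and let $E:P\to N$ be the minimal expectation. Then $E(tt^*)\in\Hom(\la,\la)$ is a positive scalar.

Ad (1): By (\ref{nat}), $t^*\e^\pm(\la,\la)t=\al^\pm_\la(t^*)t=tt^*$. The map $y\mapsto E(t^*yt)$ on $N$ is a left inverse of $\la$, so it is $\phi_\la$. Hence $\phi_\la(\e^\pm(\la,\la))>0$.

Ad (2): Let $U\in\Hom(\al^+_\mu,\al^-_\mu)\subset\Hom(\kappa\mu,\kappa\mu)$ be unitary. By (\ref{nat}) for $t$ and for $U$,
\begin{align*}
U\e(\mu,\la)^*t&=U\al^+_\mu(t)=\al^-_\mu(t)U=\e(\la,\mu)tU\\
&=\e(\la,\mu)\al^+_\la(U)t=U\e(\la,\mu)t .
\end{align*}
Cancel $U$, multiply on the right by $t^*$, and apply $E$.
\end{proof}

\subsection{Orbifold subfactors}\label{orb}

From here until the end of Section~\ref{pf} we assume that $k=n'n$ with $n'\geq3$, and that $n'$ is even if $n$ is even. Then $k\geq8$, $L\geq4n$ and $d^2>2$.

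At these levels the net has a local simple current extension \cite[\S3]{BE2}. It gives a hyperfinite type III$_1$ factor $M$ and an inclusion $\iota:N\to M$ with $[\bar\iota\iota]=\sum_{i=0}^{n-1}[\om^i]$. Let $a_\la\in\End(M)$ be the positive induction along $\iota$. Locality implies the reciprocity formula (\cite[Th.~3.3]{Xb}, \cite{BE1})
\begin{equation}\label{recip}
\ip{a_\la,\beta}=\ip{\la,\bar\iota\beta\iota}\quad\text{for }\beta\prec a_\mu;
\qquad\text{in particular}\quad\ip{a_\la,a_\mu}=\sum_i\ip{\la,\om^i\mu}.
\end{equation}
So $[a_\om]=[1]$, and $a_\la$ is irreducible if $\la$ is irreducible and the $n$ sectors $[\om^i\la]$ are distinct.

\begin{definition}
$f:=n'(n-1,n-2,\dots,0)$ and $u:=f+e_1$.
\end{definition}

For $\eta\in\Z^n$, with indices read modulo $n$,
\begin{equation}\label{adm}
f+\eta\ \text{ is admissible iff }\ \eta_{i+1}-\eta_i\leq n'\ \text{ for all }i,
\end{equation}
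and $\om$ acts on $f+\eta$ by shifting $\eta$ cyclically. In particular $[vf]=\sum_i[\om^iu]$. Also, a subsector $\la$ of $(v\bar v)^3$ has $\la_1-\la_n\leq6<k$ by (\ref{pieri}), so
\begin{equation}\label{noom}
\om^i\not\prec(v\bar v)^3\qquad\text{for }0<i<n .
\end{equation}
It follows that $a_u$, $a_v$ and $a_{v_0}$ are irreducible.

\begin{theorem}[Xu]\label{main}
The subfactor $a_u(M)\subset M$ has intermediate subfactor lattice $M_{2n}$.
\end{theorem}

This subfactor has finite index. It has finite depth because the $a_\la$ contain only finitely many irreducible sectors. A crossed product by $\Z_6$ gives $M_2$, so every $M_{2n}$ with $n\geq1$ is realized by a finite depth inclusion of hyperfinite type III$_1$ factors. By \cite{TW} the same then holds for hyperfinite type II$_1$ factors.

Th.~\ref{main} is proved in Section~\ref{pf}. Here we construct the $2n$ subfactors, following \cite{Xu}.

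\begin{lemma}\label{bi}
(1) $[a_f]=\sum_{i=1}^n[b_i]$ with $b_i$ irreducible and pairwise inequivalent, and $[a_vb_i]=[b_ia_v]=[a_u]$.

(2) If $[a_v\beta]=[a_u]$ or $[\beta a_v]=[a_u]$, then $[\beta]=[b_i]$ for some $i$.

(3) $d_{b_i}>1$.
\end{lemma}

\begin{proof}
Ad (1): The algebras $\Hom(a_f,a_f)\subset\Hom(\iota f,\iota f)$ both have dimension $n$. Take unitaries $W\in\Hom(\iota,\iota\om)$ and $U\in\Hom(\om f,f)$, so that $UW\in\Hom(\iota f,\iota f)$. For $0<j<n$ the expectation onto $N$ maps $W^j$ into $\Hom(1,\om^j)=0$, so it kills $(UW)^j\in NW^j$. Hence $1,UW,\dots,(UW)^{n-1}$ are linearly independent, and the algebra is abelian. The last claim follows from $[a_va_f]=[a_fa_v]=n[a_u]$.

Ad (2): $\beta$ is an irreducible subsector of $[a_{u\bar v}]=\sum_i[b_i]+\sum_{j\neq1}[a_{u-e_j}]$. For $j\neq1$, the sector $a_{u-e_j}$ is irreducible. Its product with $a_v$ on either side is reducible, since $u$ and $u-e_j+e_1$ are both admissible.

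Ad (3): Otherwise $[a_{u\bar v}]=[b_i]+[b_ia_{v_0}]$ would have $2$ irreducible summands instead of $2n-1$.
\end{proof}

Let $\beta,\gamma\in\End(M)$ with $[\beta\gamma]=[a_u]$. A unitary $V\in\Hom(\beta\gamma,a_u)$ is unique up to a scalar, so the intermediate subfactor $K(\beta,\gamma):=V\beta(M)V^*$ depends only on $[\beta]$ and $[\gamma]$. Put
\[
P_i=K(b_i,a_v),\qquad Q_i=K(a_v,b_i),\qquad 1\leq i\leq n .
\]

\begin{proposition}\label{2n}
These $2n$ subfactors differ from $a_u(M)$ and $M$, and none of them is contained in another.
\end{proposition}

\begin{proof}
The first claim holds because $d>1$ and $d_{b_i}>1$. An inclusion $K(\beta',\gamma')\subset K(\beta,\gamma)$ gives $\vartheta\in\End(M)$ with $[\beta']=[\beta\vartheta]$ and $[\gamma]=[\vartheta\gamma']$.

If $P_j\subset P_i$ or $Q_j\subset Q_i$, then $\vartheta$ is an automorphism contained in $[a_{v\bar v}]=[1]+[a_{v_0}]$. So $[\vartheta]=[1]$ and $i=j$. If $P_j\subset Q_i$, then $[a_u]=[a_vb_j]=[a_{v^2}\vartheta]$ is reducible, which is false. If $Q_j\subset P_i$, then $b_i\bar b_i\prec a_{v\bar v}$, so $d_{b_i}=d$ by Lemma~\ref{bi}(3). Then $Q_j=P_i$, which was just excluded.
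\end{proof}

\section{A trace formula and its consequences}\label{tr}

\begin{definition}
For irreducible $\la\in\Delta$ put $s(\la)=|\chi_\la(v)|^2/d^2=z(J_\la)^2/d^2$. For any $\nu\in\Delta$ let $s(\nu)$ be the weighted average
\[
s(\nu)=\frac1{d_\nu}\sum_\la\ip{\la,\nu}\,d_\la\,s(\la).
\]
\end{definition}

The next proposition holds in the setting of Section~\ref{ind}, at any level.

\begin{proposition}\label{trace}
Let $x=\al^-_{\bar v}\al^+_v$. There are positive operators $D_\si\in\Hom(x,x)$, for $\si\in H$, such that:

(1) $\Tr D_\si=1$, and $D_\si$ vanishes on each irreducible subsector of $x$ which is not contained in $\si\bar\si$;

(2) $\Tr(D_\si D_\tau)=s(\bar\si\tau)$ for all $\si,\tau\in H$.
\end{proposition}

\begin{proof}
Consider the unitary $\xi_\si=\E^-_v(\si)^*\E^+_v(\si)\in\Hom(\al^+_v\si,\al^-_v\si)$ and its image under the two maps (\ref{frob}),
\[
X_\si=R_v^*\,\al^-_{\bar v}\bigl(\xi_\si\,\al^+_v(\bar R_\si)\bigr)\in\Hom(x,\si\bar\si).
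\]
We have $\|X_\si\|_2^2=\|\xi_\si\|_2^2=d\,d_\si$. So $D_\si:=X_\si^*X_\si/(d\,d_\si)$ satisfies (1).

For (2) we show that $X_\tau X_\si^*$ is a Frobenius transform of a $v$-loop around $\nu=\bar\si\tau$. Put
\[
\phi=\phi_{\al^-_v},\qquad m=\e(\nu,v)\e(v,\nu),\qquad y=\bar\si(\bar R_\tau)\in N .
\]
Then $\bar R_\tau\bar R_\si^*=\bar R_\si^*\si(y)$ and $\bar R_\si^*\in\Hom(\si\nu,\tau)$. By Lemma~\ref{cross}(1), $\xi_\tau\al^+_v(\bar R_\si^*)=\al^-_v(\bar R_\si^*)\xi_{\si\nu}$. Therefore
\[
X_\tau X_\si^*=d\,\phi\bigl(\xi_\tau\,\al^+_v(\bar R_\si^*\si(y))\,\xi_\si^*\bigr)
=d\,\bar R_\si^*\,\phi(\xi_{\si\nu}\xi_\si^*)\,\si(y).
\]
Write $\E_\la=\E^-_\la(\si)$. Lemma~\ref{cross}(2) gives $\xi_{\si\nu}\xi_\si^*=\E_v^*\si(m)\E_v$, and Lemma~\ref{cross}(3) gives $\al^-_{\bar v}(\E_v)R_v=\E_{\bar v}^*\si(R_v)$. Hence
\[
\phi(\xi_{\si\nu}\xi_\si^*)=d^{-1}\si(R_v^*)\,\E_{\bar v}\,\al^-_{\bar v}(\si(m))\,\E_{\bar v}^*\,\si(R_v)=\si(\phi_v(m)).
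\]
Thus $X_\tau X_\si^*=d\,\bar R_\si^*\,\si\bigl(\phi_v(m)\bar\si(\bar R_\tau)\bigr)$ is the image of $d\,\phi_v(m)\in\Hom(\nu,\nu)$ under the maps (\ref{frob}). By naturality, $d\,\phi_v(m)$ acts on each irreducible $\la\prec\nu$ as the scalar $\chi_\la(v)$. We conclude that
\[
d^2d_\nu\Tr(D_\si D_\tau)=\|X_\tau X_\si^*\|_2^2=\sum_\la\ip{\la,\nu}d_\la|\chi_\la(v)|^2=d^2d_\nu\,s(\nu).\qedhere
\]
\end{proof}

To use the formula we need one value of $s$ and one bound. Put $\delta=4\sin^2\theta$. Since $L\geq10$, we have $0<\delta<1$.

\begin{lemma}\label{gap}
(1) $s(vf)=\delta/d^2$.

(2) If $\la$ is irreducible, has color $0$ and is not a power of $\om$, then $s(\la)\leq(1-\delta)^2$.
\end{lemma}

\begin{proof}
Ad (1): For $J_f$ the sum in (\ref{kp}) runs over all $n$-th roots of unity, so it vanishes. Passing to $f+e_i$ multiplies one term by $e^{2i\theta}$. Hence $z(J_{f+e_i})^2=\delta$ for every $i$.

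Ad (2): We compare $J=J_\la$ with $J_0=J_{v_0}=\{-1\}\cup\{1,\dots,n-2\}\cup\{n\}$, for which
\[
z(J_0)=d-2\cos(n-1)\theta+2\cos(n+1)\theta=d(1-\delta).
\]
By hypothesis $J$ is not an arc, and $\sum_{j\in J}j\equiv\binom n2 \bmod n$. This congruence makes sense because $n$ divides $L$, and it is invariant under translation. The set $\{0,\dots,n\}\setminus\{j\}$ satisfies it only for $j=0,n$. So $J$ does not lie in an arc of $n+1$ points.

Suppose first that $J$ contains an arc of $n-1$ points. After a translation, $J=\{0,\dots,n-2\}\cup\{n-1+l\}$ with $0<l<k$. The congruence says that $n$ divides $l$, so $n\leq l\leq k-n$. With $d'=\sin(n-1)\theta/\sin\theta$ we have
\[
z(J)^2=d'^2+1+2d'\cos(n+2l)\theta ,
\]
and for $l=0$ the right side is $d^2$. Since $3n\theta\leq(n+2l)\theta\leq2\pi-3n\theta$,
\[
1-s(\la)\geq\frac{2d'}{d^2}(\cos n\theta-\cos3n\theta)=2\delta\,d'\cos n\theta\geq2\delta\cos2\theta=1-(1-\delta)^2 .
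\]
The last inequality is an equality for $n=2$. For $n\geq3$ it holds because $n\theta\leq\pi/4$ and $d'\geq2\cos\theta\geq\sqrt2$.

Now suppose that $J$ contains no arc of $n-1$ points, so that $n\geq3$. Choose $\varphi$ with $z(J)=\sum_{j\in J}g(j)$, where $g(j)=\cos(2j\theta-\varphi)$. After translating and reflecting $J$ we may assume $0\leq\varphi\leq\theta$. Then $g$ is non-increasing along the enumeration $j_1,j_2,j_3,\dots=0,1,-1,2,-2,\dots$ of $\Z_L$. The set $I=\{j_1,\dots,j_n\}$ is an arc with ends $j_{n-1},j_n$ and outer neighbors $j_{n+1},j_{n+2}$.

If $|J\setminus I|\geq2$, put $J'=\{j_1,\dots,j_{n-2},j_{n+1},j_{n+2}\}$. Otherwise $J=(I\setminus\{j_p\})\cup\{j_q\}$. Here $p\leq n-2$ because $J$ contains no arc of $n-1$ points, and $q\geq n+3$ because $J$ lies in no arc of $n+1$ points. In this case put $J'=(I\setminus\{j_{n-2}\})\cup\{j_{n+3}\}$. In both cases $J'$ is a translate of $J_0$, and comparing term by term gives
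\[
z(J)=\sum_{j\in J}g(j)\leq\sum_{j\in J'}g(j)\leq z(J_0).\qedhere
\]
\end{proof}

\begin{corollary}\label{bound}
If $\si\in H$ is irreducible and all irreducible subsectors of $\bar\si\si$ have color $0$, then
\[
1-\Tr(D_\si^2)\geq\Bigl(1-\frac n{d_\si^2}\Bigr)\,\delta(2-\delta).
\]
\end{corollary}

\begin{proof}
We have $\ip{\om^i,\bar\si\si}=\ip{\si\om^i,\si}\leq1$. So the powers of $\om$ have total weight at most $n/d_\si^2$ in the average $s(\bar\si\si)=\Tr(D_\si^2)$. They have $s=1$, and Lemma~\ref{gap}(2) applies to all other terms.
\end{proof}

\section{Proof of Th.~\ref{main}}\label{pf}

Let $P$ be an intermediate subfactor different from $a_u(M)$ and $M$. In view of Prop.~\ref{2n}, we have to show that $P$ is one of the $P_i$ or $Q_i$.

Let $c_2:M\to P$ be $a_u$ regarded as a map into $P$. Let $\bar c_1:P\to M$ be the inclusion, with conjugate $c_1:M\to P$. Then $a_u=\bar c_1c_2$ and $d_{c_j}>1$. Put $\si_j=c_j\iota:N\to P$, so that $d_{\si_j}^2=nd_{c_j}^2$ and
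\begin{equation}\label{s12}
[\bar\si_1\si_2]=[\bar\iota\iota u]=[vf].
\end{equation}
The $\si_j$ are irreducible, because $[\bar c_1\si_2]=[\iota u]$ and $[\bar c_2\si_1]=[\iota\bar u]$ are. From $\bar c_jc_j\prec a_{u\bar u}$ we get $\bar\si_j\si_j\prec\bar\iota\iota u\bar u$. So $\bar\si_j\si_j$ lies in $\Delta$ and its irreducible subsectors have color $0$.

We apply Sections~\ref{ind} and~\ref{tr} with $\kappa=\si_2$. Both $\si_j$ lie in $H$ by (\ref{s12}). We write $D_j=D_{\si_j}$.

\subsection{Induction of small representations}

\begin{lemma}\label{small}
(1) $\al^+_{v_0}$ and $\al^-_{v_0}$ are irreducible.

(2) $[\al^+_{v_0}]=[\al^-_{v_0}]$ and $\ip{x,x}=2$.

(3) $\ip{\al^+_\la,\al^+_\mu}=\ip{\la,\mu}$ whenever $\bar\la\mu\prec(v\bar v)^3$.
\end{lemma}

\begin{proof}
Ad (1): A nontrivial irreducible $\la\prec(v\bar v)^2$ has the form $e_p+e_q-e_r-e_t$. By (\ref{cdim}), $0<h_\la\leq(8+4(n-1))/2L<1$. So Lemma~\ref{vacuum}(1) gives $\ip{\al^\pm_{v_0},\al^\pm_{v_0}}=\ip{1,\al^\pm_{v_0v_0}}=1$.

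Ad (2): By (1), $\ip{x,x}=\ip{\al^+_{v\bar v},\al^-_{v\bar v}}=1+\ip{\al^+_{v_0},\al^-_{v_0}}\leq2$. If $x$ were irreducible, we would have $D_1=D_2=d^{-2}$ and $\Tr(D_1D_2)=d^{-2}$. But $\delta<1$, and by Prop.~\ref{trace}, (\ref{s12}) and Lemma~\ref{gap}(1),
\begin{equation}\label{mixed}
\Tr(D_1D_2)=\delta/d^2 .
\end{equation}

Ad (3): Let $\nu\prec(v\bar v)^3$ be irreducible with $1\prec\al^+_\nu$. By (2) and Lemma~\ref{vacuum}(2), $\chi_\nu(v\bar v)=d^2$, that is, $s(\nu)=1$. By Lemma~\ref{gap}(2) and (\ref{noom}), $[\nu]=[1]$. Hence $\ip{1,\al^+_{\bar\la\mu}}=\ip{1,\bar\la\mu}$.
\end{proof}

\subsection{Sectors of the same dimension as $v$}

\begin{lemma}\label{nodiv}
If $n\geq3$, there is no $F\in\Delta$ with $[F\bar v]=[\bar\Lambda v^2f]$.
\end{lemma}

\begin{proof}
Suppose that $F$ exists. By (\ref{adm}) all $f+e_p+e_q$ are admissible. So if $\sum_i\eta_i=0$ and $f+\eta$ is admissible, (\ref{pieri}) shows that $\ip{F\bar v,f+\eta}$ is the number of ways to write $\eta=e_p+e_q-e_r-e_t$ with $r<t$. This number is $n(n-1)$ for $\eta=0$, it is $2n-3$ for $\eta=e_i-e_{i+1}$, and it is $0$ if $\eta$ has an entry $-2$.

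Fix $i$ modulo $n$ and put $\la=f+e_i-e_{i+1}$. The subsectors of $\la v$ are $f+e_i$ and the $\la+e_l$ with $l\neq i+1$. For such $l$ consider
\[
\la+e_l-e_{i+1}=f+\eta,\qquad\eta=e_i+e_l-2e_{i+1}.
\]
Since $n\geq3$, we have $\eta_{i+2}-\eta_{i+1}\leq3\leq n'$, and the other differences in (\ref{adm}) are at most $2$. So $f+\eta$ is admissible. It does not occur in $F\bar v$, hence $\la+e_l$ does not occur in $F$. It follows that
\[
\ip{F,f+e_i}=\ip{F,\la v}=\ip{F\bar v,\la}=2n-3 .
\]
Summing over $i$ gives $n(2n-3)=\ip{F,fv}=\ip{F\bar v,f}=n(n-1)$. So $n=2$, a contradiction.
\end{proof}

Put $w_2=v$ and $w_1=\bar v$.

\begin{proposition}\label{root}
Let $j\in\{1,2\}$, and let $\gamma:Q\to P$ be a morphism with $[\gamma\bar\gamma]=[\al^+_{v\bar v}]$. Suppose that $[\bar\gamma\si_j]=[\tau\bar w_j]$ for some morphism $\tau:N\to Q$. Then $\al^+_{\bar w_j}\gamma$ contains an isomorphism.
\end{proposition}

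\begin{proof}
Let $j=2$ and write $\al=\al^+$. We have $\ip{\al_{\bar v}\gamma,\al_{\bar v}\gamma}=\ip{\al_{v\bar v},\gamma\bar\gamma}=2$, so $[\al_{\bar v}\gamma]=[y_1]+[y_2]$ with $y_1,y_2$ irreducible. Each $y_i\bar\gamma$ contains $\al_{\bar v}$, and by (\ref{pieri})
\[
[y_1\bar\gamma]+[y_2\bar\gamma]=[\al_{\bar vv\bar v}]=2[\al_{\bar v}]+[\al_\mu]+[\al_{\mu'}].
\]
Here $\mu=e_1-2e_n$ and $\mu'=e_1-e_{n-1}-e_n$, and the last term is absent if $n=2$. By Lemma~\ref{small}(3), $\al_{\bar v}$, $\al_\mu$ and $\al_{\mu'}$ are irreducible.

Suppose that $d_{y_1},d_{y_2}>1$. Then each $y_i\bar\gamma$ is strictly larger than $\al_{\bar v}$. So $n\geq3$, and one of the $y_i$, say $y$, satisfies
\[
[y\bar\gamma]=[\al_{\bar v}]+[\al_{\mu'}]=[\al_{\bar\Lambda v}].
\]
Put $F=\bar\si_1y\tau$. By (\ref{s12}),
\[
[F\bar v]=[\bar\si_1y\bar\gamma\si_2]=[\bar\si_1\si_2\bar\Lambda v]=[\bar\Lambda v^2f].
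\]
Since $F\prec F\bar vv$, we have $F\in\Delta$. This contradicts Lemma~\ref{nodiv}.

For $j=1$, interchange $\si_1$ and $\si_2$ and conjugate all labels, using $[\al_\la\si_1]=[\si_1\la]$ from Lemma~\ref{cross}. This gives $F\in\Delta$ with $[Fv]=[\Lambda\bar v^2\bar f]$, and $\bar F$ contradicts Lemma~\ref{nodiv}.
\end{proof}

\begin{corollary}\label{twoparts}
$[x]=[h]+[h']$ with $h,h'$ irreducible, $d_h=1$ and $d_{h'}=d^2-1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{small}(2), $x$ has two irreducible summands, and Prop.~\ref{root} applies with $j=2$, $\gamma=\al^-_v$ and $\tau=\si_2$. So $\bar x$ contains an automorphism.
\end{proof}

\subsection{End of the proof}

By (\ref{recip}) and Lemma~\ref{cross}(4), the following three multiplicities agree:
\[
m_j:=\ip{v_0,\bar\si_j\si_j}=\ip{a_{v_0},\bar c_jc_j}=\ip{\al^+_{v_0},c_j\bar c_j}.
\]
By Lemma~\ref{cross} we also have
\begin{equation}\label{supp}
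\ip{x,\si_j\bar\si_j}=\ip{\al^+_v\si_j,\al^-_v\si_j}=\ip{\si_jv,\si_jv}=1+m_j .
\end{equation}
Since $\al^+_{v_0}$ is irreducible and nontrivial,
\[
1=\ip{a_u,a_u}=\ip{c_1\bar c_1,c_2\bar c_2}\geq1+m_1m_2 .
\]
So we can write $\{1,2\}=\{i,j\}$ with $m_i=0$. Let $\Pi\in\Hom(x,x)$ be the projection onto $h$.

\medskip\noindent\emph{The operator $D_i$.} By (\ref{supp}), only one of $h,h'$ is contained in $\si_i\bar\si_i$. So by Prop.~\ref{trace}(1), $D_i$ is either $\Pi$ or $(1-\Pi)/(d^2-1)$. In the first case $\Tr(D_i^2)=1$, and Cor.~\ref{bound} gives $d_{c_i}=1$, contrary to our assumption. Hence $D_i=(1-\Pi)/(d^2-1)$.

\medskip\noindent\emph{The index of $c_j$.} Write $D_j=(1-p)\Pi+p(1-\Pi)/(d^2-1)$. Then (\ref{mixed}) reads $p/(d^2-1)=\delta/d^2$, so $p=(1-d^{-2})\delta$. Therefore
\[
1-\Tr(D_j^2)=2p-\frac{p^2}{1-d^{-2}}=(1-d^{-2})\,\delta(2-\delta).
\]
By Cor.~\ref{bound} the left side is at least $(1-d_{c_j}^{-2})\delta(2-\delta)$. Hence $d_{c_j}\leq d$. On the other hand $0<p<1$, so both $h$ and $h'$ are contained in $\si_j\bar\si_j$, and $m_j\geq1$ by (\ref{supp}). Thus $\bar c_jc_j$ contains $a_{v\bar v}$ and $c_j\bar c_j$ contains $\al^+_{v\bar v}$. Both of these have dimension $d^2$, so
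\[
d_{c_j}=d,\qquad[\bar c_jc_j]=[a_{v\bar v}],\qquad[c_j\bar c_j]=[\al^+_{v\bar v}].
\]

\noindent\emph{The subfactor $P$.} We now have $[\bar c_j\si_j]=[a_{v\bar v}\iota]=[\iota w_j\bar w_j]$, so Prop.~\ref{root} applies to $\gamma=c_j$. It gives an isomorphism $\vartheta:M\to P$ contained in $[\al^+_{\bar w_j}c_j]=[c_ja_{\bar w_j}]$. Then $\vartheta a_{w_j}\prec c_j$, and comparing dimensions we get $[c_j]=[\vartheta a_{w_j}]$.

Put $\beta=\bar c_1\vartheta$ and $\beta'=\vartheta^{-1}c_2$. Then $\beta\beta'=a_u$ and $\beta(M)=P$, so $P=K(\beta,\beta')$. If $j=2$ then $[\beta']=[a_v]$, and if $j=1$ then $[\beta]=[a_v]$. By Lemma~\ref{bi}(2), the remaining factor is equivalent to some $b_l$. So $P=P_l$ or $P=Q_l$, and Th.~\ref{main} is proved.\qed

\section{A related issue: maximal subfactors}\label{related}

Xu also determines which subfactors $\la(N)\subset N$ are maximal, that is, have no proper intermediate subfactor, when $k\neq n,n\pm2$ (\cite[Cor.~5.23]{Xu}). We do not reprove that separate result. We only note that the trace formula gives its basic case, \cite[Prop.~5.20]{Xu}, in a few lines when $k>n+2$. Here $k$ need not be a multiple of $n$.

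\begin{proposition}
Let $k>n+2$ and let $\la\in\Delta$ be irreducible with $S_{v\la}\neq0$. Then $\la(N)\subset N$ is maximal.
\end{proposition}

\begin{proof}
An intermediate subfactor $P$ gives $\la=\bar\si_1\si_2$ with $\si_j:N\to P$ irreducible, and the only irreducible sector common to $\si_1\bar\si_1$ and $\si_2\bar\si_2$ is $1$. Induce along $\si_2$. The proof of Lemma~\ref{small}(1) needs only $L>2n+2$, so $\al^\pm_{v_0}$, and hence $\al^\pm_v$, are irreducible.

Since $\Tr(D_{\si_1}D_{\si_2})=s(\la)\neq0$, we have $1\prec x$, and so $[x]=[1]+[\al^+_{v_0}]$. Some $\si_j\bar\si_j$ does not contain $\al^+_{v_0}$, and then $s(\bar\si_j\si_j)=\Tr(D_{\si_j}^2)=1$. Among sets of $n$ points, $z$ attains its maximum $d$ only on arcs. So each irreducible subsector of $\bar\si_j\si_j$ is some $\om^l$. It satisfies $[\si_j\om^l]=[\si_j]$, and therefore $[\om^l\la]=[\la]$. By the Kac--Peterson formula $\chi_v(\om)$ is a primitive $n$-th root of unity, while $\chi_v(\la)\neq0$. Hence $[\om^l]=[1]$ and $d_{\si_j}=1$.
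\end{proof}

\end{document}
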